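\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ty}{\tilde y}
\newcommand{\hh}{\tilde h}
\newcommand{\bq}{\bar q}

\begin{document}

\begin{abstract}
If a central potential satisfies $rV''\le(\alpha^2-3)V'$ with $\alpha>2$, then its energy levels satisfy $E(n+1,\ell)<E(n,\ell+\alpha)$. This proves a conjecture of Martin. The same holds for $0<\alpha<1$, and there is a reverse theorem for attractive potentials when $1<\alpha<2$.
\end{abstract}

\title[The order of energy levels in a central potential]{The order of energy levels in a central potential: a proof of Martin's conjecture}
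\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The energy levels $E(n,\ell)$ of a Schr\"odinger operator with a central potential $V$ are labelled by the number $n$ of radial nodes and the angular momentum $\ell$. They increase with each label, and a basic question is how many units of angular momentum cost as much energy as one node. The answer determines the order in which shells are filled in atoms and nuclei, and the order of the observed states of quarkonium \cite{GM}.

The exchange rate is exactly $1$ for the Coulomb potential and exactly $2$ for the harmonic oscillator. Baumgartner, Grosse and Martin \cite{BGM84,BGM85} turned these degeneracies into comparison theorems (see also \cite{AB}). Write
\[
\mathcal L_\alpha V:=rV''+(3-\alpha^2)V'.
\]
Their result is that, for $\alpha=1$ and $\alpha=2$, if $\mathcal L_\alpha V$ has a fixed sign then $E(n+1,\ell)-E(n,\ell+\alpha)$ has the same sign. The criteria known for other shifts $\alpha$, described in \cite{GM,Martin}, involve a different expression,
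\[
D_\alpha V=V''+\frac{5-3\alpha}{r}V'+\frac{2(1-\alpha)(2-\alpha)}{r^2}V,
\]
and are not optimal. For $V=r^p$ with $p>2$, the inequality $D_\alpha V\le0$ requires $\alpha\ge(p+2)/2$, while expansions for large $\ell$ and semiclassical calculations point to the value $\sqrt{p+2}$ \cite{GRMRS,LT}. Martin \cite[eq.~(7)]{Martin} states the conjecture that
\begin{equation}\label{conjecture}
\alpha>2\ \text{ and }\ \mathcal L_\alpha V\le0
\quad\Longrightarrow\quad E(n+1,\ell)<E(n,\ell+\alpha),
\end{equation}
and reports a proof in the special case $V=r^5$, $n=0$. The hypothesis has a meaning in classical mechanics: $\sqrt{3+rV''/V'}$ is the ratio of the radial to the angular frequency of a nearly circular orbit. The conjecture is therefore a quantum counterpart of bounds for the apsidal angle, for which see \cite{Castelli,Rojas}.

Here we prove \eqref{conjecture} for all $n$ and $\ell$, with no further condition on the shape of $V$. We also treat the ranges $0<\alpha<1$ and $1<\alpha<2$.

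The proofs combine a weighted energy identity with the positivity of the Wronskian of two consecutive eigenfunctions \cite{Adler,GST}. Identities of this kind, together with sign information on the eigenfunctions, were used to bound the fundamental gap by Lavine \cite{Lavine}, and with Robin boundary terms by Andrews, Clutterbuck and Hauer \cite{ACH}. For $1<\alpha<2$ one choice of weight is enough. For $\alpha>2$ the corresponding weight changes sign, and the hypothesis allows the effective potential to have any number of wells. We deal with the first difficulty by truncating to a Robin problem at a point determined by the eigenfunction. We deal with the second by finding a nonconvex invariant region for the Wronskian and its derivatives.

We work with real potentials $V\in C^2(0,\infty)$ such that
\begin{equation}\label{standing}
\lim_{r\to0}r^2V(r)=0,\qquad V_\infty:=\liminf_{r\to\infty}V(r)\in(-\infty,\infty].
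\end{equation}
For real $\ell>-\frac12$, let $H_\ell$ be the Friedrichs realisation in $L^2(0,\infty)$ of
\[
-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+V(r),
\]
and let $E(0,\ell)\le E(1,\ell)\le\cdots$ be its min--max values. This is the radial operator in three dimensions; in dimension $d$ one replaces $\ell$ by $\ell+(d-3)/2$. We call $E(n,\ell)$ a \emph{bound state energy} if $E(n,\ell)<V_\infty$. It is then a simple eigenvalue whose eigenfunction has $n$ zeros, and the min--max principle gives
\begin{equation}\label{monotone}
E(n,\ell')<E(n,\ell)\qquad\text{for }-\tfrac12<\ell'<\ell.
\end{equation}

We begin with the simpler result, for shifts between the Coulomb and harmonic values.

\begin{theorem}\label{thm:middle}
Let $1<\alpha<2$, and let $V$ satisfy \eqref{standing}, $V'\ge0$ and $\mathcal L_\alpha V\ge0$. If $n\ge0$, $\ell>-\frac12$ and $E(n+1,\ell)$ is a bound state energy, then
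\[
E(n+1,\ell)>E(n,\ell+\alpha).
\]
\end{theorem}

The main theorem contains Martin's conjecture.

\begin{theorem}\label{thm:main}
Let $\alpha>2$ or $0<\alpha<1$, and let $V$ satisfy \eqref{standing} and $\mathcal L_\alpha V\le0$. If $n\ge0$, $\ell>-\frac12$ and $E(n+1,\ell)$ is a bound state energy, then
\[
E(n+1,\ell)<E(n,\ell+\alpha).
\]
\end{theorem}

The hypothesis says that $r^{3-\alpha^2}V'$ is non-increasing. With $\alpha=\sqrt6$, for example, it covers the finite wells $V=-ge^{-r^4}$, $g>0$. It also covers $V'=r^3\big(\varepsilon+(1+r^{10})^{-1}\big)$, for which the effective potential $V+\ell(\ell+1)/r^2$ has more than one well when $\varepsilon>0$ is small and $\ell$ is suitably chosen. The shift $\alpha$ cannot be improved in either theorem; see Remark~\ref{rem:sharp}.

Iterating Theorems \ref{thm:middle} and \ref{thm:main} gives a two-sided bound.

\begin{theorem}\label{thm:both}
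Let $V$ satisfy \eqref{standing} with $V_\infty=\infty$ and $V'>0$. Suppose that
\[
\alpha_-^2\le3+\frac{rV''}{V'}\le\alpha_+^2,\qquad\text{where }1<\alpha_-<2<\alpha_+.
\]
Then for all $n\ge0$, $k\ge1$ and $\ell>-\frac12$,
\[
E(n,\ell+k\alpha_-)<E(n+k,\ell)<E(n,\ell+k\alpha_+).
\]
\end{theorem}

Section~\ref{sec:prelim} rewrites the problem as a gap problem on the line and derives the identities for the Wronskian. Theorem~\ref{thm:middle} is proved in Section~\ref{sec:middle}. The truncation is constructed in Section~\ref{sec:truncation} and the invariant region in Section~\ref{sec:invariant}. These are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

Assume the hypotheses of Theorem~\ref{thm:middle} or Theorem~\ref{thm:main}, and fix $E=E(n+1,\ell)$. We use Langer's logarithmic variable, scaled by $\alpha$:
\[
t=\alpha\log r,\qquad u(r)=r^{1/2}y(t),\qquad
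Q(t)=\frac{r^2(V(r)-E)}{\alpha^2},\qquad L=\frac{\ell+\frac12}{\alpha}.
\]
The differential equation $H_{\ell'}u=Eu$ becomes
\begin{equation}\label{ode}
y''=(Q+\mu^2)\,y,\qquad \mu=(\ell'+\tfrac12)/\alpha,
\end{equation}
so that $\ell'=\ell+\alpha$ corresponds to $\mu=L+1$. By \eqref{standing} and $E<V_\infty$, we have $Q\to0$ as $t\to-\infty$ and $Q\to\infty$ as $t\to\infty$. Put
\[
\kappa=\frac13\Big(\alpha+\frac2\alpha\Big),\qquad G=Q''-3\kappa Q'+2Q .
\]
Since $\alpha\partial_t=r\partial_r$,
\begin{equation}\label{G}
Q'-\frac2\alpha Q=\frac{r^3V'}{\alpha^3},\qquad
G=(\partial_t-\alpha)\Big(\partial_t-\frac2\alpha\Big)Q=\frac{r^3\mathcal L_\alpha V}{\alpha^4}.
\end{equation}
Thus $\kappa<1$ and $G\ge0$ in Theorem~\ref{thm:middle}, while $\kappa>1$ and $G\le0$ in Theorem~\ref{thm:main}.

For each $\mu>0$, equation \eqref{ode} has a solution $y_\mu$, unique up to a positive factor, which is positive near $-\infty$ and satisfies $y_\mu'/y_\mu\to\mu$ there \cite[Chapter~XI]{Hartman}. In particular, for every $\varepsilon>0$,
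\begin{equation}\label{decay}
|y_\mu|+|y_\mu'|=O(e^{(\mu-\varepsilon)t})\qquad\text{as }t\to-\infty.
\end{equation}
This is the solution selected by the Friedrichs boundary condition at $r=0$. Define its Pr\"ufer angle $\theta(t,\mu)$ by $y_\mu=\rho\sin\theta$ and $y_\mu'=\rho\cos\theta$, with $\rho>0$ and $\theta\in(0,\pi/2)$ near $-\infty$. We use the following standard facts of oscillation theory \cite{GST,Weidmann}.

\begin{lemma}\label{lem:osc}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The angle $\theta(\cdot,\mu)$ crosses multiples of $\pi$ only upwards, and does so exactly at the zeros of $y_\mu$.
\item The angle $\theta$ is continuous in $(t,\mu)$, strictly decreasing in $\mu$, and tends to $0$ as $\mu\to\infty$.
\item If $\mu>L$ and $\theta(t,L)-\theta(t,\mu)\ge\pi$ at some point, then $\theta(t,L)-\theta(t,\mu)>\pi$ at every later point.
\item The number of zeros of $y_\mu$ equals the number of eigenvalues of $H_{\alpha\mu-1/2}$ below $E$. It also equals the number of eigenvalues of $-\partial_t^2+Q$ on $L^2(\R)$ below $-\mu^2$.
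\end{enumerate}
\end{lemma}

From now on $y=y_L$. This function lies in $L^2(\R)$ and has $n+1$ zeros. The next lemma describes the shape of $Q$.

\begin{lemma}\label{lem:shape}
There is $a>0$ such that $Q'\ge aQ$ on $\R$. Consequently, there is $t_*\in\R$ such that
\[
Q<0\ \text{ on }(-\infty,t_*),\qquad Q\ge0,\quad Q'\ge0,\quad yy'<0\ \text{ on }[t_*,\infty).
\]
\end{lemma}

\begin{proof}
Under the hypotheses of Theorem~\ref{thm:middle}, take $a=2/\alpha$ and use \eqref{G}. Under those of Theorem~\ref{thm:main}, let $a<b$ be the numbers $\alpha$ and $2/\alpha$ in increasing order. Then $f=Q'-aQ$ satisfies $f'-bf=G\le0$. If $f(t_1)<0$, then $f(t)\le f(t_1)e^{b(t-t_1)}$ for $t\ge t_1$. Since $(e^{-at}Q)'=e^{-at}f$, this forces $Q\to-\infty$, which is false. So $f\ge0$.

Thus $e^{-at}Q$ is non-decreasing. It is negative somewhere, because $-L^2$ is an eigenvalue of $-\partial_t^2+Q$, and it is eventually positive. Let $t_*$ be its first zero. On $[t_*,\infty)$ we have $Q'\ge aQ\ge0$ and $(yy')'=y'^2+(Q+L^2)y^2>0$. As $y\in L^2$, it follows that $yy'<0$ there.
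\end{proof}

Now let $\mu>L$ and $\ty=y_\mu$, and write
\begin{gather*}
\delta=\mu^2-L^2,\qquad q=Q+L^2,\qquad \bq=q+\tfrac12\delta,\\
\Lambda=\big((\mu+L)^2-1\big)\big((\mu-L)^2-1\big)=1+\delta^2-2(\mu^2+L^2).
\end{gather*}
The Wronskian $w=y\ty'-y'\ty$ is a positive multiple of $\sin(\theta(t,L)-\theta(t,\mu))$, and
\begin{equation}\label{wderiv}
w'=\delta y\ty,\qquad w''=\delta(y\ty'+y'\ty).
\end{equation}
We shall work with the three functions
\begin{equation}\label{NMK}
N=w''+(1-4\bq)w,\qquad M=(2\bq-1)w'-2\delta y'\ty',\qquad K=M-2Q'w.
\end{equation}

\begin{lemma}\label{lem:identities}
We have
\begin{align}
N'&=-M-4Q'w=-K-6Q'w,\label{N'}\\
M'&=-N+2Q'w'+(\Lambda-4Q)w,\label{M'}\\
K'&=-N+(\Lambda-2G-6\kappa Q')w.\label{K'}
\end{align}
If $\beta''=\beta$, then
\begin{align}
(\beta K+\beta'N)'&=\big[(\Lambda-2G)\beta-6(\kappa\beta+\beta')Q'\big]w,\label{betaK}\\
(\beta M+\beta'N)'&=\big[2Q'w'+(\Lambda-4Q)w\big]\beta-4\beta'Q'w.\label{betaM}
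\end{align}
\end{lemma}

\begin{proof}
The equations $y''=qy$ and $\ty''=(q+\delta)\ty$ give
\[
w'''=2\delta y'\ty'+2\bq w',\qquad 2\delta(y'\ty')'=2\bq w''-\delta^2w.
\]
The first of these yields \eqref{N'}. The second yields
\[
M'=2Q'w'-w''+\delta^2w=-N+2Q'w'+(1+\delta^2-4\bq)w,
\]
which is \eqref{M'}. Hence $K'=-N+(\Lambda-4Q-2Q'')w$, which is \eqref{K'}. The last two identities follow from the first three by the product rule.
\end{proof}

\section{Level ordering between the Coulomb and harmonic cases}\label{sec:middle}

In this section $\kappa<1$ and $G\ge0$. We take $-\mu^2$ to be the eigenvalue of $-\partial_t^2+Q$ immediately below $-L^2$, so that $\ty$ lies in $L^2(\R)$ and has $n$ zeros.

\begin{lemma}\label{lem:middle}
If $\mu+L>1$, then $\mu-L>1$.
\end{lemma}

\begin{proof}
We first recall why $w>0$. For large $t$ we have $y\ty<0$, and $w\to0$ as $t\to\infty$. So $w(t)=\int_t^\infty|w'|>0$ for large $t$. By Lemma~\ref{lem:osc}(i) and (ii), the difference $\theta(t,L)-\theta(t,\mu)$ lies in $(0,2\pi)$ for large $t$, and therefore in $(0,\pi)$. By (ii) and (iii) it lies in $(0,\pi)$ for all $t$.

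On $(-\infty,t_*)$ the function $Q$ is negative and tends to $0$ at both ends. At each of its critical points there, $Q''=G-2Q>0$. So there is exactly one such point $t_0$, and $(t-t_0)Q'\ge0$ on $\R$. Choose
\[
\beta=\cosh(t-t_0)-\kappa\sinh(t-t_0)>0,\qquad\text{so that}\qquad
\kappa\beta+\beta'=(1-\kappa^2)\sinh(t-t_0).
\]
Suppose that $\mu-L\le1$. Then $\Lambda\le0$, and \eqref{betaK} shows that $\Phi=\beta K+\beta'N$ is non-increasing and not constant. We obtain a contradiction by showing that $\Phi\to0$ along a sequence at each end of the line.

At $-\infty$, take a sequence along which $Q'\to0$, and use \eqref{decay} with $\mu+L>1$.

At $+\infty$, the function $y$ decays faster than any exponential, and
\[
\int_t^\infty(y'^2+qy^2)=-y(t)y'(t).
\]
Multiplying by $e^t$ and integrating shows that $e^t(y'^2+(1+Q)y^2)$ is integrable near $+\infty$. The same holds for $\ty$. Hence $e^t\big((1+Q)|w'|+|w''|+|y'\ty'|\big)$ is integrable there. Since $w(t)=\int_t^\infty|w'|$ and $Q$ is non-decreasing for large $t$, Fubini's theorem shows that $e^t(1+Q+Q')w$ is integrable there too. So $\Phi$ is integrable near $+\infty$.
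\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
For $g\ge1$, let $-\mu_g^2<-L_g^2$ be the eigenvalues of $-\partial_t^2+gQ$ whose eigenfunctions have $n$ and $n+1$ zeros. By the min--max principle they exist, depend continuously on $g$, and satisfy $L_g^2\ge gL^2$. Every property of $Q$ used in Lemma~\ref{lem:middle} is shared by $gQ$. Hence $\mu_g-L_g>1$ for large $g$. Moreover $\mu_g-L_g$ is never equal to $1$, since equality would imply $\mu_g+L_g>1$ and contradict the lemma. By continuity, $\mu>L+1$.

By Lemma~\ref{lem:osc}(iv), the operator $H_{\ell+\alpha}$ therefore has $n+1$ eigenvalues below $E$. That is, $E(n,\ell+\alpha)<E$.
\end{proof}

\section{Truncation to a Robin problem}\label{sec:truncation}

For the rest of the proof, $\kappa>1$ and $G\le0$. Let $z_1$ be the first zero of $y$; note that $z_1<t_*$. For $t>z_1$, Lemma~\ref{lem:osc} gives a unique $\mu(t)>L$ with
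\[
\theta(t,\mu(t))=\theta(t,L)-\pi,
\]
and shows that $\mu(t)$ is continuous and decreasing. If we restrict $-\partial_t^2+Q$ to $(-\infty,t)$ and impose at $t$ the boundary condition that $y$ satisfies, then $-\mu(t)^2$ is the eigenvalue immediately below $-L^2$.

In this section and the next we assume that
\begin{equation}\label{assumption}
\mu(t)\ge L+1\qquad\text{for all }t>z_1.
\end{equation}
This will lead to a contradiction in Section~\ref{sec:main}.

Define $\tau>0$ by $\coth\tau=\kappa$, and put $T=t_*+\tau$. With $\delta(t)=\mu(t)^2-L^2$, let
\[
\mathcal C=\big\{t\in(z_1,T]:\ yy'\le0\ \text{ and }\ 4y'^2\le(4q+\delta(t)-1)y^2\big\}.
\]
This set is closed in $(z_1,T]$ and contains no zero of $y$. It does not accumulate at $z_1$, because $yy'>0$ just to the right of $z_1$. We truncate at
\[
c=\min\big(\mathcal C\cup\{T\}\big),\qquad\text{and fix}\qquad \mu=\mu(c).
\]
The symbols $\ty,\delta,\bq,\Lambda,w,N,M,K$ now refer to this value of $\mu$. By \eqref{assumption},
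\begin{equation}\label{parameters}
\mu+L>1,\qquad\delta>1,\qquad\Lambda\ge0,\qquad\text{and so}\qquad\Lambda-2G\ge0.
\end{equation}

\begin{lemma}\label{lem:signs}
We have $w>0$ on $(-\infty,c)$, $w(c)=0$ and $y(c)\ne0$. Let $z<t_*$ be the last zero of $y$ before $c$. Then $w'>0$ on $(-\infty,z_1)$ and $w'<0$ on $(z,c]$. In particular, $Q<0$ at every point of $(-\infty,c]$ where $w'\ge0$.
\end{lemma}

\begin{proof}
The difference $\theta(t,L)-\theta(t,\mu)$ equals $\pi$ at $c$. By Lemma~\ref{lem:osc}(ii) and (iii), it lies in $(0,\pi)$ for $t<c$. This gives the statements about $w$. Neither the points of $\mathcal C$ nor $T$ are zeros of $y$, so $y(c)\ne0$.

Before $z_1$ both angles lie in $(0,\pi)$, so $y\ty>0$. On $(z,c]$ we have $\theta(t,L)\in(k\pi,(k+1)\pi)$ for some integer $k$, and hence $\theta(t,\mu)>(k-1)\pi$. Also $\theta(c,\mu)<k\pi$, so $\theta(t,\mu)<k\pi$ for all $t\le c$ by Lemma~\ref{lem:osc}(i). Thus $y\ty<0$ on $(z,c]$. Now use \eqref{wderiv}.
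\end{proof}

Where $w'\ne0$ we may define $h=y'/y$ and $\hh=\ty'/\ty$. With $A=4q+\delta-1$, equations \eqref{wderiv} and \eqref{NMK} give
\begin{gather}
\hh-h=\frac{\delta w}{w'},\qquad w''=(h+\hh)w'=\delta w+2hw',\label{hrel}\\
N=2hw'-Aw,\qquad M=-w'\Big(2h\hh-\frac{A+\delta-1}{2}\Big).\label{NMh}
\end{gather}
The point $c$ was chosen so that the following holds.

\begin{lemma}\label{lem:automatic}
At any point $t<c$ where $w'<0$, $h\le0$ and $N\le0$, we have $M>0$.
\end{lemma}

\begin{proof}
Such a point lies in $(z_1,c)$, so it is not in $\mathcal C$, and $\delta(t)\ge\delta$. Therefore $4h^2>A$. On the other hand, $N\le0$ means that $Aw\ge2hw'\ge0$. It follows in turn that $A\ge0$, $h<0$ and $A>0$. By \eqref{hrel},
\[
h\hh=h^2+\frac{\delta hw}{w'}\ge h^2+\frac{2\delta h^2}{A}>\frac A4+\frac\delta2 .
\]
Hence $M>0$ by \eqref{NMh}.
\end{proof}

In the region where $h>0$ we need a nonlinear substitute for $M$. On $(-\infty,c)$, put
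\[
I=M+\frac{w'}{2w}N.
\]

\begin{lemma}\label{lem:I}
Let $t<c$ be a point where $w'<0$, $N\le0$ and $M\le0\le I$. Then $w''\le w$ at $t$. If in addition $I(t)=0$, then $I'(t)>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:automatic} gives $h>0$. By Lemma~\ref{lem:shape}, $t<t_*$ and so $Q<0$. The terms containing $\bq$ cancel in $I$, leaving
\[
I=-\frac{w'}2\Big(4h\hh+1-\frac{w''}{w}\Big).
\]
If $\hh\le0$, then $I\ge0$ gives $w''\le w$. If $\hh>0$, then $w''=(h+\hh)w'<0$. This proves the first statement.

When we differentiate $I$ using \eqref{N'} and \eqref{M'}, the terms containing $Q'$ cancel, and we find
\[
I'+\frac{w'}{2w}I=(\Lambda-4Q)w+\Big(\frac{w''}{2w}-\frac{w'^2}{4w^2}-1\Big)N .
\]
The first term on the right is positive and the second is non-negative.
\end{proof}

\section{An invariant region for the Wronskian}\label{sec:invariant}

On $(-\infty,c)$, define the continuous function
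\[
J=M+\frac{\min\{w',0\}}{2w}N.
\]
Thus $J=M$ where $w'\ge0$, $J=I$ where $w'\le0$, and $J\ge M$ where $N\le0$. Write $N_+=\max\{N,0\}$. We call a point $t<c$ \emph{good} if at least one of the following holds at $t$:
\[
\text{(A)}\quad K>\kappa N_+,\qquad\qquad\text{(B)}\quad N<0\ \text{ and }\ J>0.
\]
The set of good points is open. We first show that it is not empty.

\begin{lemma}\label{lem:start}
There is a good point $t_1<z_1$.
\end{lemma}

\begin{proof}
Since $Q$ is negative near $-\infty$ and tends to $0$, we can choose $t_1<z_1$ with $Q'(t_1)<0$. For $k=0$ or $k=\kappa$, let
\[
\beta=\cosh(t_1-t)+k\sinh(t_1-t).
\]
Because $\kappa>1$, we have $0<-\beta'<\kappa\beta$ for $t<t_1$. On $(-\infty,t_1]$ consider the locally Lipschitz function
\[
\Phi=\beta\max\{K,M\}+\beta'N .
\]
Where $Q'\le0$, we have $\Phi=\beta K+\beta'N$. The derivative of this expression is non-negative by \eqref{betaK} and \eqref{parameters}, and is positive just to the left of $t_1$. Where $Q'\ge0$, we have $\Phi=\beta M+\beta'N$. The derivative of this expression is positive by \eqref{betaM}, since $w'>0$ and $Q<0$. So $\Phi$ is non-decreasing and not constant.

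Now $\max\{K,M\}=M+2\max\{-Q',0\}w$, and $-Q'\le a|Q|$ by Lemma~\ref{lem:shape}. Hence \eqref{decay} and $\mu+L>1$ show that $\Phi\to0$ as $t\to-\infty$. Therefore
\[
K(t_1)-kN(t_1)=\Phi(t_1)>0
\]
for both values of $k$. This is (A).
\end{proof}

The next lemma carries this information across any number of wells and barriers.

\begin{lemma}\label{lem:invariant}
Every point of $[t_1,c)$ is good.
\end{lemma}

\begin{proof}
Suppose not, and let $t_2\in(t_1,c)$ be the first point that is not good.

\emph{Step 1: condition \textup{(B)} fails throughout some interval $(t_2-\varepsilon,t_2)$.} This is clear if $N(t_2)>0$ or $J(t_2)<0$. So assume that $N\le0\le J$ at $t_2$. Since (A) fails there, $K(t_2)\le0$. There are three cases.

(i) Suppose that $J(t_2)>0$. Since (B) fails at $t_2$, we have $N=0$ there, and so $M=J>0\ge K$. By the definition of $K$ this gives $Q'>0$. Then $N'(t_2)<0$ by \eqref{N'}, so $N>0$ just to the left of $t_2$.

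(ii) Suppose that $J(t_2)=0$ and $w'(t_2)<0$. Then $M\le0=I$ at $t_2$, and Lemma~\ref{lem:I} gives $I'(t_2)>0$. So $J=I<0$ just to the left of $t_2$.

(iii) Suppose that $J(t_2)=0$ and $w'(t_2)\ge0$. Then $M=0\ge K$ at $t_2$, so $Q'\ge0$ there, and $Q<0$ by Lemma~\ref{lem:signs}. By \eqref{M'} we have $M'(t_2)>0$, so $M<0$ just to the left of $t_2$.

Assume that (B) holds at a sequence of points increasing to $t_2$. At these points eventually $M<0<J$, which forces $w'<0$ and $J=I$. Lemma~\ref{lem:I} then gives $w''\le w$ at these points. In the limit we obtain
\[
w'(t_2)=0,\qquad 0\le w''(t_2)\le w(t_2).
\]
However, at a zero of $w'$ either $y$ or $\ty$ vanishes, and \eqref{wderiv} gives $|w''|=\delta w>w$. This contradiction completes Step 1.

\emph{Step 2.} Decreasing $\varepsilon$ if necessary, all points of $(t_2-\varepsilon,t_2)$ are good. By Step 1, the Lipschitz function $F=K-\kappa N_+$ is positive on this interval. We claim that $F'\ge0$ almost everywhere on it.

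By \eqref{N'} and \eqref{K'},
\[
(K-\kappa N)'=\kappa K-N+(\Lambda-2G)w.
\]
Where $N\ge0$, the right side is at least $(\kappa^2-1)N\ge0$. Since $F'=(K-\kappa N)'$ almost everywhere on $\{N\ge0\}$, the claim holds on this set.

Where $N<0$, the failure of (B) gives $M\le J\le0<K$, and hence $Q'<0$. Then $F'=K'>0$ by \eqref{K'} and \eqref{parameters}.

Thus $F$ is non-decreasing, and $F(t_2)>0$. So $t_2$ is good, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to compare Lemma~\ref{lem:invariant} with the boundary values at $c$.

\begin{lemma}\label{lem:gap}
There is a point $t>z_1$ with $\mu(t)<L+1$.
\end{lemma}

\begin{proof}
Otherwise \eqref{assumption} holds, and the results of Sections \ref{sec:truncation} and \ref{sec:invariant} apply. At $c$ we have $w=0$ and $w'<0$. By \eqref{hrel} and \eqref{NMh}, at this point
\begin{equation}\label{endvalues}
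\hh=h,\qquad N=2hw',\qquad K=M=|w'|\Big(2h^2-\frac{A+\delta-1}{2}\Big).
\end{equation}

Suppose first that $c\in\mathcal C$. Then $h\le0$ and $4h^2\le A$ at $c$. Since $\delta>1$, we get
\[
N(c)\ge0,\qquad K(c)=M(c)<0.
\]
So (A) fails near $c$. If $N(c)>0$, then (B) fails near $c$ as well. If $N(c)=0$, then $N'(c)=-M(c)$ by \eqref{N'}, and l'H\^opital's rule gives
\[
\lim_{t\uparrow c}J(t)=M(c)+\tfrac12N'(c)=\tfrac12M(c)<0,
\]
so again (B) fails near $c$. This contradicts Lemma~\ref{lem:invariant}.

Hence $c=T$. On $[t_*,T]$ we have $h<0$, $w'<0$ and $Q'\ge0$, by Lemmas \ref{lem:shape} and \ref{lem:signs}. At any point of $[t_*,T)$ where $N\le0$, Lemma~\ref{lem:automatic} and \eqref{N'} give $N'<0$. Since $N(T)>0$ by \eqref{endvalues}, it follows that $N>0$ throughout $[t_*,T]$. The point $t_*$ is good, so $K(t_*)>\kappa N(t_*)$.

Now take $\beta=\sinh(T-t)$. On $[t_*,T]$ we have $\beta\ge0$ and $\kappa\beta+\beta'\le0$, by the choice of $\tau$. By \eqref{betaK} and \eqref{parameters}, the function $\beta K+\beta'N$ is non-decreasing on this interval. Comparing its values at the two ends gives
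\[
-N(T)\ge\sinh\tau\,\big(K(t_*)-\kappa N(t_*)\big)>0,
\]
which contradicts $N(T)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t$ as in Lemma~\ref{lem:gap}, and let $\mu=\mu(t)<L+1$. The function $y$ has $n+1$ zeros, so $\theta(\cdot,L)<(n+2)\pi$. By Lemma~\ref{lem:osc}(iii), $\theta(\cdot,\mu)<(n+1)\pi$ to the right of $t$. Hence $y_\mu$ has at most $n$ zeros. With $\ell'=\alpha\mu-\frac12<\ell+\alpha$, Lemma~\ref{lem:osc}(iv) gives $E(n,\ell')\ge E$.

If $E(n,\ell+\alpha)\le E$, then $E(n,\ell+\alpha)$ is a bound state energy, and \eqref{monotone} gives $E(n,\ell')<E$, which is impossible. Therefore $E(n,\ell+\alpha)>E=E(n+1,\ell)$.
\end{proof}

\begin{remark}\label{rem:sharp}
The shift $\alpha$ is optimal, as the large-$\ell$ expansions cited in the introduction indicate. To see this, take $V'=r^{\alpha^2-3}$, so that $G\equiv0$. After a translation in $t$ we have $Q=gQ_0$, where $Q_0$ is fixed and $g\to\infty$ as $E\uparrow V_\infty$. The function $Q_0$ has a unique minimum $-m<0$, at which $Q_0''=2m$ because $G=0$. By the harmonic approximation at a non-degenerate minimum \cite{Simon}, the eigenvalues $-\mu_j^2$ of $-\partial_t^2+gQ_0$ satisfy, for each fixed $j\ge0$,
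\[
\mu_j^2=gm-(2j+1)\sqrt{gm}+o(\sqrt g).
\]
Hence $\mu_n-\mu_{n+1}\to1$. In other words, if $E(n+1,\ell)=E(n,\ell')=E$, then $\ell'-\ell\to\alpha$ as $E\uparrow V_\infty$. So the shift in the conclusion cannot be increased in Theorem~\ref{thm:middle} or decreased in Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adler}
V.~E. Adler, \emph{A modification of Crum's method}, Theoret. and Math. Phys. \textbf{101} (1994), 1381--1386.

\bibitem{ACH}
B.~Andrews, J.~Clutterbuck and D.~Hauer, \emph{The fundamental gap for a one-dimensional Schr\"odinger operator with Robin boundary conditions}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1481--1493.

\bibitem{AB}
M.~S. Ashbaugh and R.~D. Benguria, \emph{Log-concavity of the ground state of Schr\"odinger operators: a new proof of the Baumgartner--Grosse--Martin inequality}, Phys. Lett. A \textbf{131} (1988).

\bibitem{BGM84}
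B.~Baumgartner, H.~Grosse and A.~Martin, \emph{The Laplacian of the potential and the order of energy levels}, Phys. Lett. B \textbf{146} (1984), 363--366.

\bibitem{BGM85}
B.~Baumgartner, H.~Grosse and A.~Martin, \emph{Order of levels in potential models}, Nuclear Phys. B \textbf{254} (1985), 528--542.

\bibitem{Castelli}
R.~Castelli, \emph{The monotonicity of the apsidal angle in power-law potential systems}, arXiv:1509.08662.

\bibitem{GST}
F.~Gesztesy, B.~Simon and G.~Teschl, \emph{Zeros of the Wronskian and renormalized oscillation theory}, Amer. J. Math. \textbf{118} (1996), 571--594.

\bibitem{GRMRS}
A.~K. Grant, J.~L. Rosner, A.~Martin, J.-M. Richard and J.~Stubbe, \emph{Spacings of quarkonium levels with the same principal quantum number}, Phys. Rev. D \textbf{53} (1996); arXiv:hep-ph/9506315.

\bibitem{GM}
H.~Grosse and A.~Martin, \emph{Particle Physics and the Schr\"odinger Equation}, Cambridge University Press, 1997.

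\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Lavine}
R.~Lavine, \emph{The eigenvalue gap for one-dimensional convex potentials}, Proc. Amer. Math. Soc. \textbf{121} (1994), 815--821.

\bibitem{LT}
A.~A. Lobashev and N.~N. Trunov, \emph{Universal effective quantum number for centrally symmetric problems}, arXiv:0710.5400.

\bibitem{Martin}
A.~Martin, \emph{The status of the heavy quark systems}, arXiv:0705.2353.

\bibitem{Rojas}
D.~Rojas, \emph{The monotonicity of the apsidal angle using the theory of potential oscillators}, arXiv:1710.08133.

\bibitem{Simon}
B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem{Weidmann}
J.~Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer, Berlin, 1987.

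\end{thebibliography}

\end{document}
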